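\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CCD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\RB}{\mathrm{B}}
\newcommand{\RG}{\mathrm{G}}
\newcommand{\RK}{\mathrm{K}}
\newcommand{\RN}{\mathrm{N}}
\newcommand{\RT}{\mathrm{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\KTF}{\mathrm{KTF}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ud}{\,\mathrm{d}}
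\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Poisson Summation on the Kuznetsov Quotient of $\GL_2$]
{Beyond Endoscopy: A Short Proof of the Poisson Summation Formula on the Kuznetsov Quotient of $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z. Li proved a Poisson summation formula for the Hankel transform of Kuznetsov orbital integrals on $\GL_2$, and deduced from it the functional equation of the standard $L$-function, without using Poisson summation on $2\times2$ matrices. We give short proofs of both results under the same restriction, over any global field and for all test functions. For the first, we write the Kuznetsov sum, boundary terms included, as a sum over $\SL_2(k)/\RN(k)$, on which the Hankel transform acts by a translation. For the second, we use the Fourier expansion along $\RN$ in place of the spectral decomposition.
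\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Riemann, functional equations have been obtained from summation formulae. J. Tate \cite{Tat67} used Poisson summation on the affine line, and R. Godement and H. Jacquet \cite{GJ72} used it on the space of matrices. For a general automorphic $L$-function no such vector space is available, and the substitute proposed by A. Braverman and D. Kazhdan \cite{BK00} remains conjectural. In the spirit of Langlands' Beyond Endoscopy \cite{Lan04}, Y. Sakellaridis \cite{Sak19a,Sak19b} proposed to look for a summation formula only at the level of orbital integrals, where the Fourier transform is replaced by a Hankel transform.

For the standard $L$-function of $\GL_2$ over a global field $k$, this was carried out by Z. Li \cite{Li24}, using the Hankel transform $\CH_{\std}$ computed by Jacquet \cite{Jac03}. To the normalized Kuznetsov orbital integral $f$ of a Schwartz function on $\Mat_2(\BA)$, Li attaches the following sum over the diagonal torus, with two boundary terms:
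\begin{equation}\label{eq_ktf}
\KTF(f):=\sum_{t\in\RT(k)}f(t)+\sum_{z\in k^\times}\CO_{u,1}(f)(z)+\sum_{z\in k^\times}\CO_{u,2}(f)(z).
\end{equation}
There is a similar sum $\KTF^\vee$ on the dual side; the definitions are recalled in Sections \ref{sec_local} and \ref{sec_global}. The main theorem \cite[Theorem 3.5]{Li24} is the Poisson summation formula
\begin{equation}\label{eq_main}
\KTF(f)=\KTF^\vee(\CH_{\std}f).
\end{equation}
Its application \cite[Section 7]{Li24} is the analytic continuation and functional equation of the contribution of each cuspidal representation $\pi$ to the Kuznetsov formula, and hence of $L(s,\pi)$. The analytic properties of $L(s,\pi)$ are classical, and Li points out that \eqref{eq_main} also follows by descent from Poisson summation on $\Mat_2(\BA)$. The aim is to prove both without that formula, since it is the ingredient missing for other $L$-functions.

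We give shorter proofs of both results under this restriction. To $f$ we attach a function $V$ on $\SL_2(\BA)$, which is a Fourier transform of $f$ in one variable. Poisson summation in that variable gives
\begin{equation}\label{eq_intro}
\KTF(f)=\sum_{\gamma\in\SL_2(k)/\RN(k)}V(\gamma).
\end{equation}
The Hankel transform translates $V$ on the left by $\smat{0}{1}{-1}{0}$. It therefore permutes the terms of \eqref{eq_intro}, and this proves \eqref{eq_main}. The direct proof in \cite{Li24} needs Jacquet's inversion formula and his formula for central orbital integrals \cite[Theorem 1, Proposition 4]{Jac03}, the Schwartz property of an intermediate function, and a matching of four boundary terms. Here the only local input is Fourier inversion. Jacquet's formula comes out as a by-product, and its factor $\psi(-t_2/t_1)$ is explained as the transition between two choices of representatives for $\SL_2/\RN$.

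To reach the functional equation, \cite[Sections 4--7]{Li24} expands the kernel spectrally, continues the Eisenstein part by contour shifts, and cancels its residues against boundary terms. A single $\pi$ is then separated as in \cite{Sak19a}, by viewing the trace formula as a measure and using the Phragm\'en--Lindel\"of principle and strong multiplicity one. We replace these steps by one observation: a function on $\GL_2(k)\backslash\GL_2(\BA)$ with vanishing Whittaker function factors through the determinant, so it is orthogonal to cusp forms. Applying \eqref{eq_main} to all translates of a test function then yields the functional equation of every cuspidal zeta integral separately. The formulae for the Eisenstein part and the auxiliary measures of \cite{Li24} are not needed, and we do not reprove them.

Several ideas are borrowed. The partial Fourier transform that defines $V$ is the usual change of polarization for the Weil representation of a split quadratic space \cite{Wei64}, \cite[\S1]{JL70}. The Weil representation was used to transfer Kuznetsov orbital integrals by W. T. Gan and X. Wan \cite{GW19}, and Sakellaridis \cite{Sak23} interprets Hankel transforms through quantization. For holomorphic forms over $\mathbb{Q}$, P. E. Herman \cite{Her12} and C.-H. Kwan and W. H. Leung \cite{KL24} derive the functional equation from the Petersson formula; see \cite{DW26} for the symmetric square. The sum over coprime pairs in \cite{KL24}, which is transformed by additive reciprocity and completed by the diagonal term, is the classical counterpart of \eqref{eq_intro}. Finally, our treatment of singular matrices and the cut at $|\det g|=1$ are those of \cite{GJ72}. Proposition \ref{prp_cusp} is close to the $\pi$-Poisson formula of D. Jiang and Z. Luo \cite{JL21}, who obtain it from Poisson summation on matrices.

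\subsection{Organization of the Paper}
Section \ref{sec_local} recalls the local definitions and introduces $V$. Section \ref{sec_global} proves \eqref{eq_main}. Section \ref{sec_tf} turns \eqref{eq_main} into an identity on cusp forms, and Section \ref{sec_feq} deduces the functional equations.

\subsection{Notations and Conventions}
\begin{itemize}
\item $F$ is a local field, and $k$ is a global field with adele ring $\BA$. We fix a nontrivial character $\psi$ of $F$, or of $k\backslash\BA$, and use self-dual additive measures.
\item $\RG=\GL_2$, and $\RB=\RT\RN$ is the upper triangular subgroup. We write $t=(t_1,t_2)$ for $\diag(t_1,t_2)\in\RT$, and $[\RG]=\RG(k)\backslash\RG(\BA)$. Put
\[
n(x)=\mat{1}{x}{0}{1},\quad m(z)=\mat{z^{-1}}{0}{0}{z},\quad
w=\mat{0}{1}{1}{0},\quad \sigma=\mat{0}{1}{-1}{0}.
\]
\item $\binom{p}{q}$ is the matrix with rows $p$ and $q$, and $[p,q]$ is its determinant. The adjugate of a matrix $X$ is $X^\iota$.
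\item $\CF(\cdot)$ is the space of Schwartz--Bruhat functions. For $\Phi\in\CF(\Mat_2)$, put
\[
\widehat\Phi(X)=\int_{\Mat_2}\Phi(Y)\psi(\tr YX)\ud Y,\qquad \Phi'(X)=\widehat\Phi(X^\iota).
\]
\item Cusp forms have a unitary central character and are finite under the standard maximal compact subgroup $\RK$. They are bounded and rapidly decreasing on Siegel sets, and they integrate to zero over $\SL_2(k)\backslash\SL_2(\BA)g$ for every $g$. For such basic facts and for reduction theory, see \cite[Chapter I]{MW95}.
\end{itemize}

\section{Local Theory}\label{sec_local}

\subsection{Orbital Integrals and Irregular Distributions}
We recall the definitions of \cite[Section 2]{Li24}, dividing all half-densities by $(\mathrm{d}t)^{1/2}$. For $\Phi\in\CF(\Mat_2(F))$, $c\in F^\times$ and $b\in F$, let
\begin{equation}\label{eq_orb}
\CO_\Phi(c,b):=\int_{F^2}\Phi\mat{cx}{b+cxy}{c}{cy}\psi(-x-y)\ud x\ud y.
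\end{equation}
The matrix here is $n(x)\smat{0}{b}{c}{0}n(y)$. The map $(x,y,b)\mapsto(cx,cy,b+cxy)$ is polynomial with polynomial inverse. So the integrand is a Schwartz function of $(x,y,b)$, and $\CO_\Phi(c,\cdot)\in\CF(F)$.

\begin{dfn}
The spaces $\CCD$ and $\CCD^\vee$, denoted $\CCD^-_{L(\std,1/2)}$ and $\CCD^-_{L(\std^\vee,1/2)}$ in \cite{Li24}, consist respectively of the following functions on $\RT(F)$, for $\Phi\in\CF(\Mat_2(F))$:
\begin{align*}
f_\Phi(t)&:=|t_1|^{\frac32}|t_2|^{\frac12}\CO_\Phi(t_1,t_2),\\
f^\vee_\Phi(t)&:=|t_1|^{-\frac12}|t_2|^{-\frac32}\int_{F^2}\widehat\Phi\big((n(x)wtn(y))^{-1}\big)\psi(-x-y)\ud x\ud y.
\end{align*}
The Hankel transform is $\CH_{\std}:f_\Phi\mapsto f_\Phi^\vee$. Corollary \ref{cor_hankel} shows that it is well defined and is given by Jacquet's formula.
\end{dfn}

\begin{dfn}
The normalized intermediate functions of $f\in\CCD$ and $f^\vee\in\CCD^\vee$ are
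\begin{align*}
\widetilde\varphi_f(t)&:=|t_2/t_1|^{\frac12}\,\psi(-t_2/t_1)\int_F f(t_1,xt_2)\psi(x)|x|^{-\frac12}\ud x,\\
\widetilde\varphi^{\,\vee}_{f^\vee}(t)&:=|t_2/t_1|^{\frac12}\,\psi(t_2/t_1)\int_F f^\vee(t_1/x,t_2)\psi(-x)|x|^{-\frac12}\ud x.
\end{align*}
The irregular distributions are
\begin{align*}
\CO_{u,1}(f)(t_1)&:=\lim_{t_2\to0}|t_1|^{-\frac32}|t_2|^{-\frac12}f(t),&
\CO_{u,2}(f)(t_2)&:=\lim_{t_1\to0}\widetilde\varphi_f(t),\\
\CO^\vee_{u,1}(f^\vee)(t_2)&:=\lim_{t_1\to\infty}|t_1|^{\frac12}|t_2|^{\frac32}f^\vee(t),&
\CO^\vee_{u,2}(f^\vee)(t_1)&:=\lim_{t_2\to\infty}\widetilde\varphi^{\,\vee}_{f^\vee}(t).
\end{align*}
\end{dfn}

Clearly $\CO_{u,1}(f_\Phi)(z)=\CO_\Phi(z,0)$. The limit defining $\CO_{u,2}$ is computed in Corollary \ref{cor_hankel}.

The dual objects differ from the original ones only by a change of coordinates. Indeed, $\widehat\Phi(g^{-1})=\Phi'(g/\det g)$ and $\det(wt)=-t_1t_2$, so
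\begin{equation}\label{eq_dual1}
f^\vee_\Phi(t_1,t_2)=f_{\Phi'}(-1/t_2,-1/t_1).
\end{equation}
The substitution $x\mapsto-x$ then gives $\widetilde\varphi^{\,\vee}_{f_\Phi^\vee}(t_1,t_2)=\widetilde\varphi_{f_{\Phi'}}(-1/t_2,1/t_1)$. Hence
\begin{equation}\label{eq_dual2}
\CO^\vee_{u,1}(f^\vee_\Phi)(z)=\CO_{u,1}(f_{\Phi'})(-1/z),\qquad
\CO^\vee_{u,2}(f^\vee_\Phi)(z)=\CO_{u,2}(f_{\Phi'})(1/z).
\end{equation}

\subsection{The Hankel Transform as a Translation}

\begin{dfn}
Let $\Phi^\sharp\in\CF(\Mat_2(F))$ be the Fourier transform of $\Phi$ in the first row,
\[
\Phi^\sharp\binom{p}{q}:=\int_{F^2}\Phi\binom{r}{q}\psi([r,p])\ud r,
\]
and put
\[
V_\Phi(g):=\int_F\Phi^\sharp(gn(y))\psi(-y)\ud y,\qquad g\in\SL_2(F).
\]
\end{dfn}

The last integral converges locally uniformly in $g$. Thus $V_\Phi$ is continuous, and it satisfies $V_\Phi(gn(y))=\psi(y)V_\Phi(g)$.

\begin{lem}\label{lem_key}
For $g\in\SL_2(F)$, $c\in F^\times$ and $u\in F$, we have
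\begin{align}
V_{\Phi'}(g)&=V_\Phi(\sigma g),\label{eq_weyl}\\
V_\Phi(g_{c,u})&=|c|\int_F\CO_\Phi(c,b)\psi(bu)\ud b,\qquad\text{where } g_{c,u}:=\mat{-u}{-1/c}{c}{0}.\label{eq_V}
\end{align}
\end{lem}

\begin{proof}
For $X=\binom{p}{q}$ and $Y=\binom{r}{r'}$ we have $\tr YX^\iota=[r,q]+[p,r']$. Integrating over $r$ first gives
\[
\Phi'\binom{p}{q}=\int_{F^2}\Phi^\sharp\binom{q}{r'}\psi([p,r'])\ud r'.
\]
By Fourier inversion, $(\Phi')^\sharp\binom{p}{q}=\Phi^\sharp\binom{q}{-p}=\Phi^\sharp(\sigma X)$. This proves \eqref{eq_weyl}.

The rows of $g_{c,u}n(y)$ are $p=(-u,-uy-1/c)$ and $q=(c,cy)$. In the integral defining $\Phi^\sharp\binom{p}{q}$, substitute $r=(cx,b+cxy)$. Then $\mathrm{d}r=|c|\ud x\ud b$ and $[r,p]=bu-x$, and $\binom{r}{q}$ is the matrix in \eqref{eq_orb}. Integrating against $\psi(-y)$ proves \eqref{eq_V}.
\end{proof}

By \eqref{eq_V} and continuity, $V_\Phi$ depends only on the orbital integral $f_\Phi$.

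\begin{cor}\label{cor_hankel}
Let $f=f_\Phi$. Then
\begin{equation}\label{eq_irr}
\widetilde\varphi_f(t)=V_\Phi\mat{-1/t_2}{0}{t_1}{-t_2},\qquad \CO_{u,2}(f)(z)=V_\Phi(m(-z)).
\end{equation}
Moreover, Jacquet's formula holds:
\[
f_\Phi^\vee(t)=|t_1t_2|^{-\frac12}\int_F\widetilde\varphi_f(x,t_2)\psi(x/t_1)\ud x.
\]
\end{cor}

\begin{proof}
By the substitution $b=xt_2$ and \eqref{eq_V},
\[
\widetilde\varphi_f(t)=\psi(-t_2/t_1)\,|t_1|\int_F\CO_\Phi(t_1,b)\psi(b/t_2)\ud b
=V_\Phi\big(g_{t_1,1/t_2}\,n(-t_2/t_1)\big).
\]
Multiplying the matrices gives the first formula in \eqref{eq_irr}, and letting $t_1\to0$ gives the second.

The matrix in the first formula is also $\sigma g_{-1/t_2,\,t_1}$. So Lemma \ref{lem_key} gives
\[
\widetilde\varphi_f(x,t_2)=|t_2|^{-1}\int_F\CO_{\Phi'}(-1/t_2,b)\psi(bx)\ud b.
\]
Jacquet's formula follows from Fourier inversion and \eqref{eq_dual1}.
\end{proof}

\section{Global Theory}\label{sec_global}

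Let $\CCD_\BA$ and $\CCD^\vee_\BA$ be the restricted tensor products of the local spaces, with respect to the vectors given by the characteristic functions of the integral matrices. The global Hankel transform and irregular distributions are the tensor products of the local ones. The functional $\KTF$ on $\CCD_\BA$ is defined by \eqref{eq_ktf}. The functional $\KTF^\vee$ on $\CCD^\vee_\BA$ is defined by the same formula with $\CO^\vee_{u,i}$ in place of $\CO_{u,i}$.

For $\Phi\in\CF(\Mat_2(\BA))$, define $\CO_\Phi$, $\Phi^\sharp$ and $V_\Phi$ by the same integrals as before, taken over $\BA$. Then $\CO_\Phi(c,\cdot)\in\CF(\BA)$ for $c\in\BA^\times$, and Lemma \ref{lem_key} holds with the same proof. Put
\begin{equation}\label{eq_ktfPhi}
\KTF(\Phi):=\sum_{c\in k^\times}\sum_{b\in k}\CO_\Phi(c,b)+\sum_{z\in k^\times}V_\Phi(m(z)).
\end{equation}

\begin{thm}\label{thm_psf}
For every $\Phi\in\CF(\Mat_2(\BA))$,
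\begin{equation}\label{eq_psf}
\KTF(\Phi)=\sum_{\gamma\in\SL_2(k)/\RN(k)}V_\Phi(\gamma)=\KTF(\Phi').
\end{equation}
Consequently $\KTF(f)=\KTF^\vee(\CH_{\std}f)$ for every $f\in\CCD_\BA$. All these sums converge absolutely.
\end{thm}

\begin{proof}
By unfolding, $\sum_{c,b}|\CO_\Phi(c,b)|$ and $\sum_\gamma|V_\Phi(\gamma)|$ are at most
\[
\int_{(k\backslash\BA)^2}\sum_{\gamma\in\Mat_2(k)}|\Phi(n(x)\gamma n(y))|\ud x\ud y
\quad\text{and}\quad
\int_{k\backslash\BA}\sum_{\gamma\in\SL_2(k)}|\Phi^\sharp(\gamma n(y))|\ud y
\]
respectively. Both are finite, because $k\backslash\BA$ is compact and $\Phi,\Phi^\sharp$ are Schwartz.

By \eqref{eq_V} and Poisson summation on $\BA$, we have
\[
\sum_{b\in k}\CO_\Phi(c,b)=\sum_{u\in k}V_\Phi(g_{c,u}),\qquad c\in k^\times.
\]
Taking the first column identifies $\SL_2(k)/\RN(k)$ with $k^2\smallsetminus\{0\}$. So the matrices $g_{c,u}$ and $m(z)$ together form a set of representatives, which proves the first equality in \eqref{eq_psf}. The second follows from \eqref{eq_weyl}, since $\sigma\in\SL_2(k)$.

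It remains to compare notations. By linearity we may take $f=\otimes_\nu f_{\Phi_\nu}$. For $\Phi=\otimes_\nu\Phi_\nu$, the adelic integrals are the products of the local ones. The product formula and \eqref{eq_irr} give $\KTF(f)=\KTF(\Phi)$, the terms $b=0$ in \eqref{eq_ktfPhi} being the values of $\CO_{u,1}(f)$. In the same way, \eqref{eq_dual1} and \eqref{eq_dual2} give $\KTF^\vee(\CH_{\std}f)=\KTF(\Phi')$.
\end{proof}

\section{The Kuznetsov Formula and the Cuspidal Spectrum}\label{sec_tf}

Fix $\Phi\in\CF(\Mat_2(\BA))$. We will use that
\begin{equation}\label{eq_L1}
\int_{\RG(\BA)}|\Phi(g)|\,|\det g|^{A+1}\ud g<\infty\qquad\text{for }A>1.
\end{equation}
Indeed, $|\Phi|$ is dominated by a factorizable Schwartz function. Each local integral converges, since $\mathrm{d}g$ is an additive Haar measure divided by $|\det g|^2$. At almost all places it equals $(1-q_\nu^{-A})^{-1}(1-q_\nu^{-A-1})^{-1}$, where $q_\nu$ is the order of the residue field.

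\subsection{The Geometric Side}
The next lemma is the usual Bruhat expansion, as in \cite[Section 3.2]{Li24}.

\begin{lem}\label{lem_geo}
We have
\[
\KTF(\Phi)=\int_{(k\backslash\BA)^2}\sum_{\gamma\in\Mat_2(k)}\Phi(n(x)\gamma n(y))\psi(-x-y)\ud x\ud y.
\]
\end{lem}

\begin{proof}
The group $\RN(k)\times\RN(k)$ acts freely on the matrices with nonzero lower left entry, with representatives $\smat{0}{b}{c}{0}$. These matrices give the first sum in \eqref{eq_ktfPhi}.

The sum over the upper triangular $\gamma$ with a given diagonal $(a_1,a_2)$ is a function of $a_2x+a_1y\in k\backslash\BA$. Its integral against $\psi(-x-y)$ therefore vanishes unless $a_1=a_2=z\neq0$. In that case the integral is
\[
\int_\BA\Phi\mat{z}{b}{0}{z}\psi(-b/z)\ud b
=\int_\BA\left(\int_{\BA^2}\Phi\mat{a}{b}{0}{z}\psi\Big(\frac{ay-b}{z}\Big)\ud a\ud b\right)\psi(-y)\ud y,
\]
by Fourier inversion. The right side is $V_\Phi(m(z))$.
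\end{proof}

Consider the difference of the two kernels,
\[
\Delta(g,h):=|\det g^{-1}h|\sum_{\gamma\in\Mat_2(k)}\Phi(g^{-1}\gamma h)-|\det h^{-1}g|\sum_{\gamma\in\Mat_2(k)}\widehat\Phi(h^{-1}\gamma g).
\]
It is continuous on $[\RG]\times[\RG]$. The function $X\mapsto|\det g^{-1}h|\Phi(g^{-1}Xh)$ has Fourier transform $X\mapsto|\det h^{-1}g|\widehat\Phi(h^{-1}Xg)$. Apply Theorem \ref{thm_psf} to this function, and expand both sides by Lemma \ref{lem_geo}. Since $(n(x)\gamma n(y))^\iota=n(-y)\gamma^\iota n(-x)$, we get
\begin{equation}\label{eq_vanish}
\int_{(k\backslash\BA)^2}\Delta(n(-x)g,n(y)h)\psi(-x-y)\ud x\ud y=0\qquad\text{for all }g,h\in\RG(\BA).
\end{equation}
This is the only consequence of Poisson summation used below.

\subsection{Isolation of the Cuspidal Spectrum}
For a continuous function $\xi$ on $[\RG]$, let
\[
W^{\psi}_\xi(g):=\int_{k\backslash\BA}\xi(n(x)g)\psi(-x)\ud x.
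\]

\begin{lem}\label{lem_whit}
If $W_\xi^{\psi}$ or $W_\xi^{\psi^{-1}}$ vanishes identically, then $\xi$ is left $\SL_2(\BA)$-invariant.
\end{lem}

\begin{proof}
For either sign, the nonconstant Fourier coefficients of $x\mapsto\xi(n(x)g)$ are the numbers $W_\xi^{\psi^{\pm1}}(\diag(\alpha,1)g)$ with $\alpha\in k^\times$. So $\xi$ is left invariant under $\RN(\BA)$, and hence also under $w\RN(\BA)w$. These two groups generate a dense subgroup of $\SL_2(\BA)$.
\end{proof}

\begin{prp}\label{prp_cusp}
Let $\eta(h)=\eta_0(|\det h|)$, where $\eta_0$ is a bounded Borel function with compact support in $\BR_{>0}$. For every cusp form $\phi$ and every $g\in\RG(\BA)$,
\[
\int_{\RG(\BA)}\eta(h)\Phi(h)|\det h|\,\phi(gh)\ud h=\int_{\RG(\BA)}\eta(h)\widehat\Phi(h^{-1})|\det h|^{-1}\phi(gh)\ud h.
\]
\end{prp}

\begin{proof}
Let $\xi(g)$ be the left side minus the right side. By \eqref{eq_L1} and the boundedness of $\phi$, the function $\xi$ is continuous on $[\RG]$ and has zero constant term. We claim that
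\begin{equation}\label{eq_xi}
\xi(g)=\int_{[\RG]}\eta(g^{-1}h)\Delta(g,h)\phi(h)\ud h.
\end{equation}

First we check convergence. Let $g$ vary in a compact set. By reduction theory, the integrand is supported in a set of finite volume that is covered by the sets $m(z)^{-1}\Omega$, where $z\in\BA^\times$, $|z|\geq1$, and $\Omega$ is a fixed compact set. There the two series in $\Delta$, taken with absolute values, are $O(|z|^2)$, because two entries of $\gamma$ are multiplied by $z$ and two by $z^{-1}$. Since $\phi$ decreases rapidly, we may interchange sums and integrals freely.

The invertible $\gamma$ in \eqref{eq_xi} unfold to $\xi(g)$. The terms $\gamma=0$ depend on $h$ only through $\det h$, so they contribute zero. Group the $\gamma$ of rank one into right $\RG(k)$-orbits in the first series, and into left $\RG(k)$-orbits in the second. Each orbit contains a matrix $\gamma_0$ fixed by $\RN(\BA)$: one with zero first column, respectively zero second row. Its stabilizer $\Gamma$ in $\RG(k)$ satisfies $\RN(k)\subset\Gamma\subset\RB(k)$. The orbit contributes the integral over $\Gamma\backslash\RG(\BA)$ of $\phi$ times a left $\RN(\BA)$-invariant function, and this is zero because $\phi$ is cuspidal. This proves \eqref{eq_xi}.

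It follows that
\[
W_\xi^{\psi^{-1}}(g)=\int_{[\RG]}\eta(g^{-1}h)\Delta_g(h)\phi(h)\ud h,\qquad
\Delta_g(h):=\int_{k\backslash\BA}\Delta(n(-x)g,h)\psi(-x)\ud x.
\]
By \eqref{eq_vanish} and Lemma \ref{lem_whit}, $\Delta_g(h)$ depends only on $\det h$. Hence $W_\xi^{\psi^{-1}}=0$. By Lemma \ref{lem_whit} again, $\xi$ equals its constant term, which is zero.
\end{proof}

\section{Analytic Continuation and Functional Equations}\label{sec_feq}

Let $\pi$ be a unitary cuspidal automorphic representation of $\RG(\BA)$. For cusp forms $\phi_1,\phi_2$ in $\pi$, consider the matrix coefficient $\beta(g)=\beta_{\phi_2,\phi_1}(g):=\langle\pi(g)\phi_2,\phi_1\rangle$, and put $\beta^\vee(g):=\beta(g^{-1})$. By \eqref{eq_L1}, the zeta integral
\[
\CZ\left(s+\tfrac12,\Phi,\beta\right):=\int_{\RG(\BA)}\Phi(g)\beta(g)|\det g|^{s+1}\ud g
\]
converges for $\Re s>1$. Let $\CB(\pi)$ be an orthonormal basis of $\RK$-isotypic vectors. The contribution of $\pi$ to the Kuznetsov formula of \cite{Li24} is
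\[
\CI_\pi(s):=\sum_{\phi_1,\phi_2\in\CB(\pi)}\CZ\left(s+\tfrac12,\Phi,\beta_{\phi_2,\phi_1}\right)W^{\psi^{-1}}_{\phi_1}(1)\,W^{\psi}_{\overline{\phi_2}}(1),\qquad \Re s>1.
\]
For $\Re s<-1$, let $\widehat\CI_\pi(s)$ be the same sum formed with $\CZ(\frac12-s,\widehat\Phi,\beta^\vee_{\phi_2,\phi_1})$.

\begin{thm}\label{thm_feq}
Let $\Phi\in\CF(\Mat_2(\BA))$. In each of the following identities, both sides extend to entire functions of $s$, and the identity holds on $\BC$:
\begin{enumerate}
\item $\CZ(s+\frac12,\Phi,\beta)=\CZ(\frac12-s,\widehat\Phi,\beta^\vee)$;
\item $\CI_\pi(s)=\widehat\CI_\pi(s)$;
\item $L(s,\pi)=\epsilon(s,\pi)L(1-s,\pi^\vee)$, where $L$ is the complete standard $L$-function.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put
\[
\Psi_s(g):=\begin{cases}\Phi(g)|\det g|^{s+1}&\text{if }|\det g|\geq1,\\
\widehat\Phi(g^{-1})|\det g|^{s-1}&\text{if }|\det g|<1.\end{cases}
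\]
For $A>1$ and $|\Re s|\leq A$, we have
\[
|\Psi_s(g)|\leq|\Phi(g)|\,|\det g|^{A+1}+|\widehat\Phi(g^{-1})|\,|\det g^{-1}|^{A+1},
\]
and the right side is integrable by \eqref{eq_L1}. So $E(s):=\int_{\RG(\BA)}\Psi_s(g)\beta(g)\ud g$ is entire, and
\begin{equation}\label{eq_bound}
E(s)\ll_{\Phi,A}\|\phi_1\|\,\|\phi_2\|\qquad\text{for }|\Re s|\leq A.
\end{equation}
Apply Proposition \ref{prp_cusp} to $\phi_2$ with $\eta_0(x)=x^s1_I(x)$, where $I$ is a relatively compact interval in $\BR_{>0}$, and take the inner product with $\phi_1$. This gives
\[
\int_{|\det g|\in I}\Phi(g)\beta(g)|\det g|^{s+1}\ud g=\int_{|\det g|\in I}\widehat\Phi(g^{-1})\beta(g)|\det g|^{s-1}\ud g.
\]
If $\Re s>1$, let $I$ increase to $(0,1)$ to get $E(s)=\CZ(s+\frac12,\Phi,\beta)$. If $\Re s<-1$, let $I$ increase to $[1,\infty)$ to get $E(s)=\CZ(\frac12-s,\widehat\Phi,\beta^\vee)$.

(2) By (1) the two series agree term by term, so it suffices to show that they converge uniformly on vertical strips. Only vectors fixed by some open normal subgroup $\RK'$ of the non-Archimedean part of $\RK$ contribute. Over a function field the series are therefore finite.

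Over a number field, let $D$ be $1$ plus the nonnegative Casimir operator of $\RK_\infty$, and write $D\phi=\lambda_\phi\phi$ for $\phi\in\CB(\pi)$. Applying $D^M$ to $\Phi$ on both sides gives another Schwartz function. By integration by parts for $\Re s>1$, and then by continuation for all $s$, this multiplies the zeta integral by $(\lambda_{\phi_1}\lambda_{\phi_2})^M$. So \eqref{eq_bound} gives
\[
\CZ\left(s+\tfrac12,\Phi,\beta_{\phi_2,\phi_1}\right)\ll_{\Phi,A,M}(\lambda_{\phi_1}\lambda_{\phi_2})^{-M}\qquad\text{for }|\Re s|\leq A\text{ and every }M.
\]
The $\RK_\infty$-types of $\pi^{\RK'}$ have bounded multiplicity, so the number of contributing $\phi$ with $\lambda_\phi\leq X$ grows polynomially in $X$. Each such $\phi$ is an eigenfunction of the elliptic Laplacian of $\RG(k_\infty)$ with eigenvalue $O(\lambda_\phi)$. By the Sobolev inequality on a compact set, $W_\phi^{\psi^{-1}}(1)$ grows at most polynomially in $\lambda_\phi$. Uniform convergence follows.

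(3) We use the local theory of \cite[\S\S3, 6, 8]{GJ72} in the following form. Let $\beta_\nu$ be a $\RK_\nu$-finite matrix coefficient of $\pi_\nu$, and let $\Phi_\nu$ be a Schwartz function, taken to be a polynomial times the Gaussian attached to $\psi_\nu$ if $\nu$ is Archimedean. Then $\Xi_\nu(s):=\CZ_\nu(s,\Phi_\nu,\beta_\nu)/L(s,\pi_\nu)$ is entire, it equals $1$ for normalized unramified data, and it can be made nonzero at any given point by a choice of data. Moreover,
\[
\CZ_\nu(1-s,\widehat{\Phi_\nu},\beta_\nu^\vee)=\epsilon(s,\pi_\nu,\psi_\nu)\,\Xi_\nu(s)\,L(1-s,\pi_\nu^\vee).
\]
Given $s_0\in\BC$, choose factorizable data, unramified at almost all places, such that $\Xi:=\prod_\nu\Xi_\nu$ does not vanish at $s_0$. In their respective half-planes of convergence,
\[
\CZ(s,\Phi,\beta)=\Xi(s)L(s,\pi),\qquad \CZ(1-s,\widehat\Phi,\beta^\vee)=\Xi(s)\epsilon(s,\pi)L(1-s,\pi^\vee).
\]
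By (1), the two sides of (3) continue to the same meromorphic function, and this function is holomorphic at $s_0$. Since $s_0$ was arbitrary, it is entire.
\end{proof}

\end{document}
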